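\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\Erg{\mathsf{Erg}}
\def\Ap{\mathsf{Ap}}
\def\B{\mathbf B}
\def\htop{h_{\mathsf{top}}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Universal systems for arbitrary sets of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological system is universal for a class of ergodic systems if its ergodic measures represent every member of the class and nothing else. Serafin proved that the systems of entropy zero have no universal system. Downarowicz and Serafin constructed one for the systems with entropy in any nondegenerate interval. We settle the problem for every set of entropies: the ergodic automorphisms with entropy in a nonempty set $E\subset[0,\infty]$ have a universal system if and only if $E$ is analytic and $E\neq\{0\}$. In particular, each single positive value of entropy has a minimal universal system. We also prove that no universal system for such a class is a subshift, or even asymptotically $h$-expansive.
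\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space determines a class of ergodic systems, namely those isomorphic to one of its ergodic measures. The homeomorphism is said to be \emph{universal} for that class. By the Jewett--Krieger theorem, a single isomorphism type always has a universal system. At the opposite extreme, B.~Weiss \cite{W} found a minimal system which is universal for all aperiodic ergodic systems. For classes between these two the difficulty comes from compactness: the measures we want have limits, and the ergodic components of all the limits must stay in the class.

Weiss asked whether the ergodic systems of entropy zero have a universal system, and J.~Serafin \cite{S} showed that they do not. T.~Downarowicz and Serafin \cite{DS2} then proved that the answer is positive for the systems whose entropy lies in a given \emph{nondegenerate} interval of $[0,\infty]$. Universal models of other classes have recently been studied in connection with orthogonality of sequences \cite{ADKL}. The two results on entropy leave out the direct analog of Weiss's question for a positive value: is there a system whose ergodic measures are exactly the ergodic systems of entropy, say, $\log2$? To our knowledge this has remained open.

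In this note we answer the question, for automorphisms, with an arbitrary set $E$ of entropies in place of an interval. A universal system exists precisely when $E$ is analytic and different from $\{0\}$. So among Borel sets Serafin's example is the only exception. His obstruction does survive at positive entropy in another form: whatever $E$ is, the universal system cannot be a subshift. It follows that a minimal Cantor system can have constant entropy function while no subshift has the same ergodic measures up to isomorphism.

The main step is a way of multiplying each ergodic measure of a zero-dimensional system by a Bernoulli shift, whose entropy may depend discontinuously on the measure, without changing the simplex of invariant measures. Applied to a system of small entropy, this raises all entropies to values in $E$. Austin's weak Pinsker theorem \cite{Au} then shows that no isomorphism type is missing. Section~\ref{sec2} contains the exact statements and the tools, and Section~\ref{sec3} contains the proofs.

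\section{Universal systems for entropy classes; statements and tools}\label{sec2}

\subsection{Universal systems}

An \emph{ergodic system} is an ergodic automorphism of a standard probability space. It is either aperiodic or a cyclic permutation of finitely many points. A \emph{topological system} is a nonempty compact metrizable space $X$ with a homeomorphism, which we always denote by $T$. We write $\M(X)$ for its simplex of invariant probability measures with the weak-star topology, $h(\nu)$ for the entropy of $\nu\in\M(X)$, and $\xi_\nu$ for the ergodic decomposition of $\nu$. A measure is identified with the measure-preserving system it defines. A topological system is \emph{aperiodic} if it has no periodic points. The Cantor set is denoted by $C$.

For $t\in(0,\infty]$ let $\B(t)$ be the Bernoulli system of entropy $t$, and let $\B(0)$ be the one-point system. By Ornstein's theorem \cite{O}, a countable product $\prod_j\B(t_j)$ is isomorphic to $\B(\sum_jt_j)$.

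\begin{defn}
A topological system $X$ is \emph{universal} for a class of ergodic systems if each member of the class is isomorphic to an ergodic measure on $X$, and each ergodic measure on $X$ is isomorphic to a member of the class.
\end{defn}

For $E\subset[0,\infty]$ let $\Erg(E)$ be the class of ergodic systems with entropy in $E$, and let $\Ap(E)$ consist of its aperiodic members. The two classes differ only if $0\in E$. Recall that a nonempty set is \emph{analytic} if it is a continuous image of $\mathbb N^{\mathbb N}$, and that all Borel sets are analytic. Our results are the following two theorems.

\begin{thm}\label{main}
For a nonempty set $E\subset[0,\infty]$ the following are equivalent:
\begin{enumerate}
\item $\Erg(E)$ has a universal system;
\item $\Ap(E)$ has a universal system;
\item $\Ap(E)$ has a universal system which is a minimal Cantor system;
\item $E$ is analytic and $E\ne\{0\}$.
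\end{enumerate}
\end{thm}

\begin{thm}\label{obstruction}
Let $X$ be asymptotically $h$-expansive. There is an aperiodic ergodic system of entropy zero which is not a factor of any measure of maximal entropy on $X$. Consequently, $X$ is universal for none of the classes $\Erg(E)$ and $\Ap(E)$.
\end{thm}

The asymptotically $h$-expansive systems include subshifts, systems of topological entropy zero, and $C^\infty$ diffeomorphisms of compact manifolds \cite{Bu}. The only property of them that we need is (E) below. Here are three special cases of the theorems.

\begin{exam}
Take $E=\{\log2\}$. We obtain a minimal Cantor system which carries every ergodic system of entropy $\log2$, and on which every invariant measure has maximal entropy. Its entropy function is constant, but no subshift and no $C^\infty$ diffeomorphism has the same class of ergodic measures. Upper semicontinuity characterizes the entropy functions of subshifts among nonnegative finite affine functions \cite{DS1}. We see that it no longer suffices when the isomorphism types are prescribed as well.
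\end{exam}

\begin{exam}
Take $E=\{0,1\}$. By Serafin's theorem, a system carrying all ergodic systems of entropy zero must carry other ergodic measures too. These can all have entropy exactly $1$. In particular, their entropies need not accumulate at zero.
\end{exam}

\begin{exam}
The ergodic systems of irrational entropy have a universal system. So do those of rational entropy.
\end{exam}

\subsection{Results from the literature}

By a \emph{closed face} of $\M(X)$ we mean a nonempty compact convex subset all of whose extreme points are ergodic. We will use five known theorems.

\begin{enumerate}[(A)]
\item (Austin \cite{Au}) For every $\eps>0$, every ergodic system of positive (possibly infinite) entropy is isomorphic to the product of a Bernoulli system and a system of entropy less than $\eps$.
\item (Thouvenot \cite{T}) Let $\nu$ be an ergodic system of finite entropy and let $t<\infty$. A factor of $\nu\times\B(t)$ which contains the first coordinate is generated by that coordinate and an i.i.d.\ process, possibly trivial, independent of it.
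\item (Krieger's generator theorem, in the form given in \cite[Section 28]{DGS}) A mixing subshift of finite type $\Sigma$ carries an isomorphic copy of each aperiodic ergodic system of entropy less than $\htop(\Sigma)$.
\item (Downarowicz \cite[Theorem 4.1]{D2}, and \cite{D1} for minimality) Let $\F$ be a closed face of the simplex of a zero-dimensional system, consisting of aperiodic measures. There are a minimal Cantor system $X$ and an affine homeomorphism $\F\to\M(X)$ which takes each measure to an isomorphic one.
\item (Boyle, Fiebig and Fiebig \cite{BFF}) An asymptotically $h$-expansive system is a topological factor of a subshift, by a map which preserves the entropy of every invariant measure.
\end{enumerate}

In (A) we can move a small Bernoulli factor from one term of the product to the other. This gives the version that we will apply:

\begin{enumerate}
\item[(A$'$)] For every $\gamma>0$, an ergodic system of entropy $\alpha\in(0,\infty]$ is isomorphic to $\nu\times\B(\alpha-h(\nu))$ for some ergodic $\nu$ with $0<h(\nu)<\gamma$.
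\end{enumerate}

\subsection{Affine functions on simplices of measures}

Fix a topological system $Y$. Three standard facts about $\M(Y)$, a metrizable Choquet simplex, will be used (see \cite{Al}).
\begin{itemize}
\item The functions $\nu\mapsto\int\phi\,d\nu$ with $\phi$ continuous are uniformly dense among the continuous affine functions.
\item If $u$ is bounded, affine and upper semicontinuous, and $c>\sup u$ is a constant, then there are continuous affine functions $c=a_0>a_1>\cdots$ converging pointwise to $u$.
\item (Riesz decomposition) If $e,r_0,\dots,r_n$ are nonnegative continuous affine functions and $e\le\sum r_i$, then $e=\sum e_i$ with $e_i$ continuous and affine and $0\le e_i\le r_i$.
\end{itemize}

\begin{defn}
A function on $\M(Y)$ is \emph{elementary} if it is the difference of two bounded upper semicontinuous affine functions. A function $f:\M(Y)\to[0,\infty]$ is \emph{admissible} if it is the limit of a nondecreasing sequence of nonnegative elementary functions.
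\end{defn}

Decompositions of the following kind underlie the description of entropy functions in \cite{DS1}. We give a proof of the form we need.

\begin{lem}\label{series}
Every admissible function is the sum of a series of nonnegative, bounded, upper semicontinuous affine functions.
\end{lem}

\begin{proof}
By telescoping, it suffices to treat a nonnegative elementary function $u-v$. Take a constant $c>\sup u$ and strictly decreasing sequences of continuous affine functions $a_j\to u$ and $b_i\to v$ with $a_0=b_0=c$. Put $e_j=a_j-a_{j+1}$ and $c_i=b_i-b_{i+1}$. Then
$$
\sum_je_j=c-u\le c-v=\sum_ic_i.
$$
By induction on $j$, we write $e_j$ as a finite sum $\sum_ie_{ij}$ of nonnegative continuous affine functions so that $\sum_{l\le j}e_{il}\le c_i$ for all $i$. Suppose this has been done for all indices less than $j$. The functions $r_i=c_i-\sum_{l<j}e_{il}$ are nonnegative, continuous and affine, and $\sum_ir_i\ge\sum_{l\ge j}e_l>e_j$ everywhere. By compactness, a finite partial sum of $\sum_ir_i$ already exceeds $e_j$. The Riesz decomposition then gives the functions $e_{ij}$.

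Now the functions $g_i=c_i-\sum_je_{ij}$ are nonnegative, bounded, upper semicontinuous and affine, and their sum is $u-v$.
\end{proof}

The next fact is also standard in Choquet theory.

\begin{lem}\label{convex}
Suppose that $h$ is bounded and upper semicontinuous on $\M(Y)$. If $\theta:\mathbb R\to\mathbb R$ is convex and nondecreasing, then $\nu\mapsto\int\theta\circ h\,d\xi_\nu$ is bounded, affine and upper semicontinuous.
\end{lem}

\begin{proof}
Only semicontinuity needs an argument. Let $\nu_k\to\nu$. Passing to a subsequence, we may assume that $\xi_{\nu_k}$ converges to a probability measure $\eta$ on $\M(Y)$. The barycenter of $\eta$ is $\nu$, so $\int\xi_\kappa\,d\eta(\kappa)=\xi_\nu$ by uniqueness of the ergodic decomposition. The function $\theta\circ h$ is upper semicontinuous, and $h(\kappa)=\int h\,d\xi_\kappa$. With Jensen's inequality we get
$$
\limsup_k\int\theta\circ h\,d\xi_{\nu_k}\le\int\theta\circ h\,d\eta
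\le\iint\theta\circ h\,d\xi_\kappa\,d\eta(\kappa)=\int\theta\circ h\,d\xi_\nu.
$$
\end{proof}

\subsection{Towers in aperiodic systems}

In this subsection $Y$ is aperiodic and zero-dimensional. By Krieger's marker lemma (see \cite{DK}), for each $H$ the space $Y$ can be partitioned into finitely many clopen towers $D,TD,\dots,T^{n-1}D$ of heights $n\ge H$. After subdividing the bases, any finitely many given locally constant functions are constant on every level. We draw two consequences.

\begin{lem}\label{subset}
Let $A\subset Y$ be clopen and let $a$ be a continuous affine function with $0\le a(\nu)\le\nu(A)$ for all $\nu\in\M(Y)$. For every $\eps>0$ there is a clopen set $A'\subset A$ such that $|\nu(A')-a(\nu)|<\eps$ for all $\nu\in\M(Y)$.
\end{lem}

\begin{proof}
Put $\delta=\eps/2$ and choose a locally constant $\phi$ with $|\int\phi\,d\nu-a(\nu)|<\delta$ for all $\nu$. The functions $\phi+\delta$ and $\mathbf 1_A-\phi+\delta$ have positive integrals for all invariant measures. Hence, for some $H\ge1/\delta$, their sums along all orbit segments of length at least $H$ are positive.

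Take towers of heights at least $H$ with $\phi$ and $\mathbf 1_A$ constant on the levels. Consider one of them, of height $n$. Let $m$ be the number of its levels contained in $A$, and let $s$ be the sum of the values of $\phi$ on its levels. Then $-\delta n<s<m+\delta n$, so some integer $m'\in[0,m]$ satisfies $|m'-s|\le\delta n$. Put $m'$ of those $m$ levels into $A'$. When this is done in every tower, $|\nu(A')-\int\phi\,d\nu|\le\delta$ for all $\nu$.
\end{proof}

The second consequence is that a continuous function on $Y$ can imitate independent noise, for all invariant measures at once. For $\psi:Y\to\Lambda$ we write $\bar\psi(y)=(\psi(T^iy))_{i\in\Z}$.

\begin{lem}\label{noise}
Let $p$ be a probability measure on a compact metrizable space $\Lambda$. Given $\eps>0$ and finitely many continuous functions $F$ on $Y\times\Lambda^\Z$, there is a locally constant map $\psi:Y\to\Lambda$ such that
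$$
\Bigl|\int F(y,\bar\psi(y))\,d\nu(y)-\int F\,d(\nu\times p^\Z)\Bigr|<\eps
$$
for each of these functions and all $\nu\in\M(Y)$.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem we may assume that each $F$ has the form $\phi(y)\chi(\omega_{-r},\dots,\omega_r)$, with a common $r$, where $\phi$ is locally constant, $\chi$ is continuous and $|\phi|,|\chi|\le1$. Let $\chi_0=\int\chi\,dp^{2r+1}$.

Take towers of heights at least $H$ with all the functions $\phi$ constant on the levels. In a tower of height $n$, let $\phi_i$ be the value of $\phi$ on level $i$. Label the levels by independent random elements $\omega_0,\dots,\omega_{n-1}$ with distribution $p$. The sum
$$
\sum_{r\le i<n-r}\phi_i\,\bigl(\chi(\omega_{i-r},\dots,\omega_{i+r})-\chi_0\bigr)
$$
has mean zero and variance at most $(4r+1)n$. Suppose $H$ is large in terms of $r$, $\eps$ and the number of functions. Then Chebyshev's inequality gives a labeling for which all these sums are at most $\eps n/2$ in absolute value. Fix such a labeling in each tower, and let $\psi(y)$ be the label of the level containing $y$. Allowing for the $2r$ omitted levels of each tower, the difference of the integrals is at most $\eps/2+4r/H$, which is less than $\eps$ for large $H$.
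\end{proof}

\section{Universal systems for entropy classes; the proofs}\label{sec3}

\subsection{Attaching Bernoulli factors}

All our constructions rest on the following theorem. It can be viewed as a relative version of the realization of entropy functions in \cite{DS1}, in which the isomorphism types are controlled too.

\begin{thm}\label{attach}
Let $Y$ be an aperiodic zero-dimensional system of finite topological entropy and let $f$ be an admissible function on $\M(Y)$. There are a minimal Cantor system $X$ and an affine homeomorphism $\M(Y)\to\M(X)$ which takes each ergodic measure $\nu$ to a measure isomorphic to $\nu\times\B(f(\nu))$.
\end{thm}

\begin{proof}
Write $f=\sum_{j\ge1}g_j$ as in Lemma~\ref{series}. Choose finite alphabets $\Lambda_j$ with $\log|\Lambda_j|>\sup g_j$. Let $p$ be the product of the uniform measures on $\Lambda=\prod_j\Lambda_j$, and put $\Omega=\Lambda^\Z$ and $\lambda=p^\Z$. We view $\omega\in\Omega$ as an array $(\omega_{j,i})$ with rows $j\ge1$ and columns $i\in\Z$.

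We start from $\nu\times\lambda$, which has at least as much randomness as we need in every row. Then we replace the superfluous random symbols by symbols determined by $y$, in such a way that continuity in $\nu$ is not lost.
\smallskip

{\bf Step 1: the positions which stay random.} Fix $j$, and take continuous affine functions $1=a_0>a_1>\cdots$ converging to $g_j/\log|\Lambda_j|$. There are clopen sets $Y=A_{j,0}\supset A_{j,1}\supset\cdots$ such that
$$
a_{n+1}(\nu)<\nu(A_{j,n})\le a_n(\nu)\qquad(\nu\in\M(Y),\ n\ge0).
$$
Indeed, given $A_{j,n}$, apply Lemma~\ref{subset} to this set and the function $\frac12(a_{n+1}+a_{n+2})$, with $\eps=\frac12\min(a_{n+1}-a_{n+2})$. The closed set $A_j=\bigcap_nA_{j,n}$ then satisfies
\begin{equation}\label{mass}
\nu(A_j)\log|\Lambda_j|=g_j(\nu)\qquad(\nu\in\M(Y)).
\end{equation}

{\bf Step 2: filling the other positions.} We will choose locally constant maps $\psi_1,\psi_2,\ldots:Y\to\Lambda$. Once the first $n$ of them are known, define $\Phi_n:Y\times\Omega\to Y\times\Omega$ by $\Phi_n(y,\omega)=(y,z)$, where
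\begin{equation}\label{code}
z_{j,i}=\begin{cases}
\omega_{j,i}&\text{if }T^iy\in A_{j,n},\\
\psi_m(T^iy)_j&\text{if }T^iy\in A_{j,m-1}\setminus A_{j,m},\ 1\le m\le n.
\end{cases}
\end{equation}
In particular, $\Phi_0$ is the identity. Each $\Phi_n$ is continuous and equivariant. So the image $L_n(\nu)$ of $\nu\times\lambda$ under $\Phi_n$ is an invariant measure which depends continuously and affinely on $\nu$.

Let $(G_l)$ be a dense sequence of continuous functions on $Y\times\Omega$. We claim that $\psi_{n+1}$ can be chosen so that
\begin{equation}\label{cauchy}
\Bigl|\int G_l\,dL_{n+1}(\nu)-\int G_l\,dL_n(\nu)\Bigr|<2^{-n}
\qquad(l\le n,\ \nu\in\M(Y)).
\end{equation}
For $\omega'\in\Omega$, define $\Psi(y,\omega,\omega')$ in the same way as $\Phi_n(y,\omega)$, except that $z_{j,i}=\omega'_{j,i}$ whenever $T^iy\in A_{j,n}\setminus A_{j,n+1}$. The functions
$$
F_l(y,\omega')=\int G_l(\Psi(y,\omega,\omega'))\,d\lambda(\omega)
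$$
are continuous. For fixed $y$, exchanging some entries of $\omega$ for those of an independent copy does not change the distribution. Hence
$$
\int F_l\,d(\nu\times\lambda)=\int G_l\,dL_n(\nu).
$$
On the other hand, $\Phi_{n+1}(y,\omega)=\Psi(y,\omega,\bar\psi_{n+1}(y))$ for any choice of $\psi_{n+1}$. Hence
$$
\int F_l(y,\bar\psi_{n+1}(y))\,d\nu(y)=\int G_l\,dL_{n+1}(\nu).
$$
The claim now follows from Lemma~\ref{noise}.
\smallskip

{\bf Step 3: the limit.} As $n$ grows, each entry in \eqref{code} changes at most once. So $\Phi_n$ converges everywhere to an equivariant Borel map $\Phi$. Let $L(\nu)$ be the image of $\nu\times\lambda$ under $\Phi$. Then $L_n(\nu)\to L(\nu)$ by bounded convergence, and by \eqref{cauchy} the convergence is uniform in $\nu$. Thus $L$ is continuous and affine.

The projection of $L(\nu)$ to $Y$ is $\nu$, so $L$ is injective and its values are aperiodic. If $\nu$ is ergodic, so are $\nu\times\lambda$ and its factor $L(\nu)$. It follows that $L$ is an affine homeomorphism onto a closed face of $\M(Y\times\Omega)$. To this face we apply (D), and obtain $X$.
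\smallskip

{\bf Step 4: the isomorphism type.} Let $\nu$ be ergodic and let $(y,z)$ have distribution $L(\nu)$. Given $y$, the entries $z_{j,i}$ are independent. An entry is uniform on $\Lambda_j$ if $T^iy\in A_j$, and is determined by $y$ otherwise. By \eqref{mass}, the row $z_j$ has entropy $g_j(\nu)$ relative to $y$.

The pair $(y,z_j)$ is a factor of $\nu\times\B(\log|\Lambda_j|)$ which contains the first coordinate. By (B), it generates the same sigma-algebra as a pair $(y,b_j)$, where $b_j$ is an i.i.d.\ process independent of $y$. The entropy of $b_j$ must be $g_j(\nu)$. Given $y$, the processes $b_j$ are independent of one another, since the rows $z_j$ are, and their distributions do not depend on $y$. Therefore $y,b_1,b_2,\dots$ are jointly independent. They generate the whole system, so
$$
L(\nu)\cong\nu\times\prod_j\B(g_j(\nu))\cong\nu\times\B(f(\nu)).
$$
\end{proof}

\subsection{Two special kinds of sets}

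We will apply Theorem~\ref{attach} to a system of small entropy, and to its product with a space of parameters. These are provided by the next two lemmas.

\begin{lem}\label{base}
For every $\beta\in(0,\infty)$ there are $\gamma>0$ and an aperiodic zero-dimensional system $Y$ such that $\htop(Y)<\beta$, the function $h$ is upper semicontinuous on $\M(Y)$, and $Y$ carries a copy of every aperiodic ergodic system of entropy less than $\gamma$.
\end{lem}

\begin{proof}
Let $\Sigma_N$ consist of the $0$-$1$ sequences in which the symbol $1$ recurs, in both directions, with gaps between $N$ and $2N$. This is a mixing subshift of finite type. Its entropy is positive and tends to zero as $N\to\infty$. Choose $N_1<N_2<\cdots$ with $\sum_k\htop(\Sigma_{N_k})<\beta$, and put
$$
Y=\prod_k\Sigma_{N_k},\qquad\gamma=\htop(\Sigma_{N_1}).
$$
Then $Y$ is aperiodic and $\htop(Y)<\beta$. The entropy of $\nu\in\M(Y)$ is the uniform limit of the entropies of its projections to the finite subproducts. These are subshifts, so $h$ is upper semicontinuous.

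An aperiodic ergodic system has a set of positive measure whose return times are at least $N$. Cutting each return time into pieces of lengths between $N$ and $2N$, we get an equivariant measurable map into $\Sigma_N$. If the entropy is less than $\gamma$, then by (C) the map into $\Sigma_{N_1}$ can be chosen injective almost everywhere. Together these maps embed the system in $Y$.
\end{proof}

\begin{lem}\label{analytic}
Every nonempty analytic set $E\subset[0,\infty]$ is the range of a function $\rho$ on $C$ which is a nondecreasing limit of nonnegative bounded upper semicontinuous functions.
\end{lem}

\begin{proof}
Let $Q=\{q_1,q_2,\dots\}$ be a countable dense subset of $C$. Since $C\setminus Q$ is homeomorphic to $\mathbb N^{\mathbb N}$, there is a continuous surjection $\rho:C\setminus Q\to E$. Choose $c_k\in C\setminus Q$ within distance $1/k$ of $q_k$, and put $\rho(q_k)=\rho(c_k)$. The extended function has range $E$ and is continuous at every point outside $Q$. So each set $\{\rho>t\}$ is the union of its interior and a countable set, hence a countable union of closed sets. Letting $t$ range over the nonnegative rationals, we see that $\rho$ is the supremum of countably many functions $t\mathbf 1_K$ with $K$ closed. Their finite maxima form the required sequence.
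\end{proof}

\begin{prop}\label{special}
The class $\Ap(E)$ has a minimal Cantor universal system in each of the following cases:
\begin{enumerate}[(a)]
\item $E$ is nonempty and analytic, and $\inf E>0$;
\item $E=\{0,\alpha\}$ with $\alpha\in(0,\infty]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix a finite $\beta$ with $0<\beta\le\inf E$, and take $Y$ and $\gamma$ from Lemma~\ref{base}. Let $\rho=\lim_n\rho_n$ be given by Lemma~\ref{analytic} for the set $E-\beta$. Consider $Y\times C$, with the identity acting on $C$. The entropy of an invariant measure $\kappa$ on this system equals that of its projection to $Y$. So it is less than $\beta$ and upper semicontinuous in $\kappa$. The functions $\beta+\int\rho_n\,d\kappa-h(\kappa)$ are therefore nonnegative and elementary, and their nondecreasing limit
$$
f(\kappa)=\beta+\int\rho\,d\kappa-h(\kappa)
$$
is admissible.

The ergodic measures on $Y\times C$ are the products $\nu\times\delta_c$ with $\nu$ ergodic. Theorem~\ref{attach} thus gives a minimal Cantor system whose ergodic measures are, up to isomorphism, the systems
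$$
\nu\times\B\bigl(\beta+\rho(c)-h(\nu)\bigr),\qquad\nu\in\M(Y)\text{ ergodic},\ c\in C.
$$
Each of them has entropy $\beta+\rho(c)\in E$. Conversely, every $\alpha\in E$ equals $\beta+\rho(c)$ for some $c$. By (A$'$) and Lemma~\ref{base}, every ergodic system of entropy $\alpha$ is on this list.
\smallskip

(b) Take $Y$ and $\gamma$ from Lemma~\ref{base} for some finite $\beta\le\alpha$. For $N\ge1$ put
$$
f_N(\nu)=\int\bigl(\min\{Nh,\alpha\}-h\bigr)\,d\xi_\nu
=(N-1)h(\nu)-\int(Nh-\alpha)^+\,d\xi_\nu,
$$
where the last integral is zero if $\alpha=\infty$. By the first expression these functions are nonnegative and nondecreasing in $N$. By the second expression and Lemma~\ref{convex} they are elementary. So $f=\lim_Nf_N$ is admissible. For ergodic $\nu$ we have $f(\nu)=0$ if $h(\nu)=0$, and $f(\nu)=\alpha-h(\nu)$ otherwise.

Apply Theorem~\ref{attach}. The ergodic measures of entropy zero keep their isomorphism types, and by Lemma~\ref{base} these types exhaust $\Ap(\{0\})$. Any other ergodic $\nu$ is replaced by $\nu\times\B(\alpha-h(\nu))$. These systems have entropy $\alpha$, and by (A$'$) they exhaust $\Ap(\{\alpha\})$.
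\end{proof}

\subsection{The obstruction in subshifts}

Serafin's theorem rests on the existence of zero-entropy systems of arbitrarily large subexponential complexity; see \cite{S}, and \cite{CK} for a related construction. We build such a system below. The additional observation is that, under a measure of maximal entropy, the information which a block carries about a zero-entropy factor has a sublinear bound depending only on the subshift.

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Let $W$ be a subshift given by (E), and let $\alpha=\htop(W)=\htop(X)$. Every measure of maximal entropy on $X$ lifts to one on $W$, so it suffices to prove the first assertion for $W$. Let $P(n)$ be the number of words of length $n$ in $W$, and put
$$
r(n)=\log P(n)-n\alpha,\qquad s(n)=2r(4n)+\sqrt n.
$$
Then $r(n)\ge0$, $s(n)\to\infty$ and $s(n)/n\to0$.
\smallskip

{\bf Step 1: a system of entropy zero.} Let $\eps_k=2^{-k-2}$. We define sets $V_k$, each consisting of $q_k>1/\eps_k$ words of a common length $n_k$. Let $V_0$ be an alphabet of $8$ letters, so that $n_0=1$.

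Suppose $V_k$ is given. By Hoeffding's inequality, a uniformly random element of $V_k^m$ agrees with a fixed one in at least $\eps_km$ of its $m$ coordinates with probability at most $e^{-cm}$, where $c=2(\eps_k-1/q_k)^2>0$. A greedy choice therefore yields at least $e^{cm}$ elements of $V_k^m$, any two of which agree in fewer than $\eps_km$ coordinates. Put
$$
n_{k+1}=mq_kn_k,\qquad q_{k+1}=\lceil e^{s(n_{k+1})}\rceil,
$$
with $m$ so large that $1/\eps_{k+1}<q_{k+1}\le e^{cm}$. Keep $q_{k+1}$ of the chosen elements $v$. Let $\tau$ be a cyclic permutation of all of $V_k$, applied coordinatewise, and let $V_{k+1}$ consist of the concatenations $v\,\tau(v)\cdots\tau^{q_k-1}(v)$.

Every word of $V_{k+1}$ uses all words of $V_k$ equally often. Moreover, two distinct words of $V_k$ differ in at least $n_k\prod_{l<k}(1-\eps_l)\ge n_k/2$ positions.

Let $Z$ be the set of pairs $(z,(t_k))$, where $z\in V_0^\Z$ and $(t_k)$ belongs to the odometer $\varprojlim\Z/n_k\Z$, such that $z_{[i,i+n_k)}\in V_k$ whenever $i\equiv t_k\pmod{n_k}$. This set is nonempty and compact. It is invariant under the map which shifts $z$ and subtracts $1$ from each $t_k$. Let $\zeta$ be any ergodic measure on $Z$. It is aperiodic because of the odometer factor, and it has entropy zero because $(\log q_k)/n_k\to0$.

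For each $v\in V_k$, the event $\{t_k=0,\ z_{[0,n_k)}=v\}$ has frequency $1/(n_kq_k)$ along every orbit, so this is its measure. We deduce that, for every word $u$ of length $2n_k$,
\begin{equation}\label{ball}
\zeta\{z_{[0,2n_k)}\text{ differs from $u$ in fewer than $n_k/4$ positions}\}\le1/q_k.
\end{equation}
Indeed, for each of the $n_k$ values $t\in[0,n_k)$ of $t_k$, at most one word of $V_k$ differs from $u_{[t,t+n_k)}$ in fewer than $n_k/4$ positions.
\smallskip

{\bf Step 2: comparing information.} Suppose that $\zeta$ is a factor of some $\mu\in\M(W)$ with $h(\mu)=\alpha$. Let $\mathcal Z$ be the corresponding sigma-algebra, and regard $z$ as a function of $w\in W$. For some $l$, there is a function of $w_{[-l,l]}$ which equals $z_0$ with probability at least $15/16$. Take $n=n_k\ge l$ with $k\ge1$. Let $U$ be the word obtained by applying this function at the positions $0,\dots,2n-1$, and let $V=z_{[0,2n)}$.

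Consider the event that $U$ and $V$ differ in fewer than $n/4$ positions. By Markov's inequality it has probability at least $1/2$. By \eqref{ball}, it has probability at most $1/q_k$ under the product of the distributions of $U$ and $V$. The mutual information $I(U;V)$ is the relative entropy of the joint distribution with respect to this product. Restricting both to the event and its complement, we get
\begin{equation}\label{lower}
I(U;V)\ge\tfrac12\log q_k-\log2\ge r(4n)+\tfrac12\sqrt n-\log2.
\end{equation}

The sequence $H(w_{[0,N)}\mid\mathcal Z)$ is subadditive, with growth rate $h(\mu)-h(\zeta)=\alpha$. So its $N$th term is at least $N\alpha$. Since $U$ is a function of $w_{[-n,3n)}$ and $V$ is $\mathcal Z$-measurable,
$$
I(U;V)\le H(w_{[-n,3n)})-H(w_{[-n,3n)}\mid\mathcal Z)\le\log P(4n)-4n\alpha=r(4n).
$$
For large $k$ this contradicts \eqref{lower}. The first assertion is proved.
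\smallskip

Finally, suppose that $X$ is universal for $\Erg(E)$ or $\Ap(E)$. The subshift $W$ has an ergodic measure of entropy $\alpha$, hence so does $X$, and $\alpha\in E$. Then $\zeta\times\B(\alpha)$ belongs to $\Ap(E)$. Its copy on $X$ is a measure of maximal entropy with $\zeta$ as a factor, which is impossible.
\end{proof}

\subsection{A universal system for an arbitrary analytic set}

It remains to combine countably many systems from Proposition~\ref{special} without creating unwanted ergodic measures. We use a device from \cite[Section 3.2]{DW}: pass to conjugate copies which accumulate only on one permitted system. There the copies converge as sets to a strictly ergodic system. Here it is enough for their measures to converge, and Lemma~\ref{noise} provides this.

\begin{lem}\label{glue}
Let $X_1,X_2,\dots$ be aperiodic zero-dimensional systems and let $\alpha\in(0,\infty]$. There is a minimal Cantor system which is universal for the class consisting of $\B(\alpha)$ and the ergodic measures of all the $X_n$.
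\end{lem}

\begin{proof}
Fix a point $o\in C$ and a probability measure $p$ on $C$ with $p^\Z\cong\B(\alpha)$. We work in the shift on the arrays with rows $0,1,2,\dots$ in $C^\Z$. Let $\pi$ be the measure under which row $0$ has distribution $p^\Z$ and all other entries equal $o$.

Choose a topological embedding $\iota_n:X_n\to C$. By Lemma~\ref{noise}, choose also a locally constant $\psi_n:X_n\to C$ such that, for every $\nu\in\M(X_n)$, the distribution of $\bar\psi_n$ is within $1/n$ of $p^\Z$ in a fixed compatible metric. Send $x\in X_n$ to the array with $\bar\psi_n(x)$ in row $0$, $\bar\iota_n(x)$ in row $n$, and $o$ elsewhere. This is a conjugacy onto a subsystem $X_n'$. The sets $\M(X_n')$ converge to $\{\pi\}$.

Let $\F$ be the set of measures
$$
\pi+\sum_{n\ge1}t_n(\nu_n-\pi),\qquad t_n\ge0,\quad\sum_nt_n\le1,\quad\nu_n\in\M(X_n').
$$
On each continuous function the series converges uniformly in all the parameters. So $\F$ is a continuous image of a compact set. It is convex and consists of aperiodic measures. Its extreme points are $\pi$ and the ergodic measures of the systems $X_n'$. Hence $\F$ is a closed face, and (D) completes the proof.
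\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1) or (2), and let $X$ be a universal system. Every number in $[0,\infty]$ is the entropy of some aperiodic ergodic system. Hence $E$ is the image under $h$ of the set of ergodic measures on $X$. This set is a $G_\delta$ and $h$ is a Borel function, so $E$ is analytic. If $E=\{0\}$, then $\htop(X)=0$ by the variational principle, and $X$ is asymptotically $h$-expansive. This is Serafin's case, and it is excluded by Theorem~\ref{obstruction}. Thus (4) holds.

Assume (4), and pick $\alpha\in E$ with $\alpha>0$. The set $E$ is the union of the nonempty sets among $E\cap[1/n,\infty]$, together with $\{0,\alpha\}$ if $0\in E$. For each of these sets Proposition~\ref{special} gives a minimal Cantor universal system. Since $\B(\alpha)\in\Ap(E)$, Lemma~\ref{glue} combines them into a minimal Cantor system universal for $\Ap(E)$. This proves (3), which contains (2).

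Finally, assume (3). If $0\notin E$, then $\Erg(E)=\Ap(E)$ and (1) holds. If $0\in E$, take the disjoint union of the system from (3) and the subshift generated by the periodic sequences $(0^{n-1}1)^\infty$, $n\ge1$. The other points of this subshift contain the symbol $1$ at most once. So all its ergodic measures are periodic, and all periods occur. The union is universal for $\Erg(E)$.
\end{proof}

We note that invertibility enters the argument through (A) and (B), among other places. The results of \cite{DS2} for nondegenerate intervals cover endomorphisms as well, and we make no claim about the analog of Theorem~\ref{main} for them.

\end{document}
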